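\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Sharp Liouville theorems for $(p,q)$-Laplacian equations]{Sharp Liouville theorems for $(p,q)$-Laplacian equations\\ with a product source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative solutions of $-\Delta_pu-\Delta_qu=u^s|\nabla u|^m$ in $\R^N$, where $p>q>1$ and $s,m\ge0$. For $m=0$ we prove that a positive solution exists if and only if $q<N$ and $s>q^*-1$. Thus the threshold does not depend on $p$, and the critical exponent belongs to the nonexistence range. We also find the exact threshold for $0<m\le q-1-\sqrt{(q-1)/(N-1)}$, and show that all solutions are constant if $m\ge p-1$.

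For all values of the parameters, a nonconstant bounded solution exists if and only if a radial one does. Boundedness is automatic when $s$ is subcritical for the $p$-Laplacian. The proofs rest on a Riccati inequality for the largest value of $|\nabla u|$ at each level of $u$, and do not use homogeneity of the operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns nonnegative solutions of
\begin{equation}\label{main}
-\Delta_pu-\Delta_qu=u^s|\nabla u|^m\quad\text{in }\R^N,\qquad p>q>1,\quad s,m\ge0,\quad N\ge2,
\end{equation}
with the convention $0^0=1$. We say that the \emph{Liouville property} holds if every such solution is constant. The operator arises in reaction--diffusion models and in the theory of anisotropic materials. It behaves like $\Delta_q$ where the gradient is small and like $\Delta_p$ where it is large.

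The homogeneous equation
\begin{equation}\label{hom}
-\Delta_\gamma u=u^s|\nabla u|^m\quad\text{in }\R^N,\qquad\gamma>1,
\end{equation}
is now well understood. It has the Liouville property exactly when $s<s_\gamma$, where
\begin{equation}\label{sgamma}
s_\gamma:=\begin{cases}\gamma-1-m+\dfrac{(\gamma-1)(\gamma-m)^2}{(N-\gamma)(\gamma-1-m)}&\text{if }\gamma<N\text{ and }m<\gamma-1,\\[2mm]
+\infty&\text{otherwise.}\end{cases}
\end{equation}
For $m=0$ and $\gamma<N$ we have $s_\gamma=\gamma^*-1$ with $\gamma^*=N\gamma/(N-\gamma)$, and the result is due to Gidas and Spruck \cite{GS} and to Serrin and Zou \cite{SZ}. For $\gamma=2$ and $m>0$, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} identified $s_2$ as the threshold for radial solutions. The range $m\ge\gamma$ was treated in \cite{FPS,BV}. After several partial results, among them \cite{Lu1}, the remaining cases were settled by Wu, Yan and Zhu \cite{WYZ1}. The critical case is classified in \cite{WYZ2}, and Lu \cite{Lu2} extended the Liouville theorem to manifolds.

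Much less is known about \eqref{main}. Its study was begun by Bhakta, Biswas and Filippucci \cite{BBF}. Their Theorem~2, proved by the Bernstein method, gives the Liouville property when $m+s>p-1$, the difference $p-q$ is small, and $s+m-q+1$ lies in certain intervals. Their Theorem~3 shows that bounded solutions are constant if $m>q$. Supersolutions are studied in \cite{BBF2}, and gradient estimates on manifolds in \cite{WZ}. For $m=0$, the best result we know is that of Zhou and Zhu \cite{ZZ}: there is no positive solution if $q<N$ and
\begin{equation}\label{ZZrange}
p-1<s<q^*-1 .
\end{equation}
For finite energy solutions with $m=0$, see \cite{MNS,PW}.

We use the same notion of solution as \cite{BBF}.

\begin{definition}
A solution of $-\Delta_pu-\Delta_qu=f(u,|\nabla u|)$ in a domain $\Omega$ is a function $u\in C^1(\Omega)$ which satisfies the equation in the sense of distributions.
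\end{definition}

Our first result gives the exact Liouville range for the Lane--Emden equation, and for an interval of gradient exponents.

\begin{theorem}\label{T1}
Assume that
\begin{equation}\label{mrange}
m=0\qquad\text{or}\qquad 0<m\le q-1-\sqrt{\frac{q-1}{N-1}} .
\end{equation}
Then, for every $p>q$, equation \eqref{main} has the Liouville property if and only if $s\le s_q$. In particular, $-\Delta_pu-\Delta_qu=u^s$ has a positive solution in $\R^N$ if and only if $q<N$ and $s>q^*-1$.
\end{theorem}

\begin{remark}
For $m=0$, the theorem removes the lower bound in \eqref{ZZrange}, a range which is empty when $p\ge q^*$. It also adds the endpoint $s=q^*-1$, at which the $q$-Laplace equation does have positive solutions. For $q=2$, the bound \eqref{mrange} also appears in Lu's work \cite{Lu1} on the Laplacian.
\end{remark}

To treat all $m<q-1$, we put $\beta_p=\frac{p-1}{p-1-m}$ and $\beta_q=\frac{q-1}{q-1-m}$. When $q<N$, we define
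\begin{equation}\label{sstar}
s_*:=\frac1{N-q}\,\min_{\beta_p\le\beta\le\beta_q}\Bigl\{2(q-1)+\beta+\frac{(N-1)(q-1)}\beta\Bigr\}.
\end{equation}

\begin{theorem}\label{T2}
Let $0\le m<q-1$.
\begin{enumerate}
\item[(i)] The Liouville property holds if $q\ge N$, and also if $q<N$ and $s\le s_*$.
\item[(ii)] If $s>s_q$, then \eqref{main} has a nonconstant positive radial solution.
\item[(iii)] If $q<N$, there is $m_0=m_0(N,p,q)<q-1$ such that, for $m>m_0$, a nonconstant positive radial solution also exists at $s=s_q$.
\end{enumerate}
\end{theorem}

By (iii), Theorem~\ref{T1} is false without some restriction on $m$. For larger gradient exponents we have the following.

\begin{theorem}\label{T3}
Let $m\ge q-1$. Then every bounded nonnegative solution of \eqref{main} is constant. If $s<s_p$ or $p>N-1$, then every nonnegative solution is constant. In particular, the Liouville property holds for all $s\ge0$ when $m\ge p-1$.
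\end{theorem}

\begin{remark}
Theorems~\ref{T2} and~\ref{T3} contain the Liouville statement of \cite[Theorem~2]{BBF}. Case (C) of that theorem requires $m>p-1$, while cases (A) and (B) imply $s+m-q+1\le4(q-1)/N$. On the other hand, \eqref{sgamma} and \eqref{eform} below give
\[
s_p+m-p+1\ge\frac{4(p-1)}{N-p},\qquad s_*+m-q+1\ge\frac{4(q-1)}{N-q}
\]
whenever these exponents are finite. We need no condition on $p-q$ and no lower bound on $m+s$. For the source in \eqref{main}, Theorem~\ref{T3} also lowers the condition $m>q$ of \cite[Theorem~3]{BBF} to $m\ge q-1$. By Theorem~\ref{T2}(ii), when $q<N$ this is the best condition valid for all $s$.
\end{remark}

Behind these results is a general reduction to radial solutions.

\begin{theorem}\label{T4}
Let $s,m\ge0$.
\begin{enumerate}
\item[(i)] Equation \eqref{main} has a nonconstant bounded nonnegative solution if and only if it has a nonconstant nonnegative radial solution.
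\item[(ii)] Assume that
\begin{equation}\label{H}
s<s_p,\qquad\text{or}\qquad m\ge q-1\ \text{ and }\ p>N-1 .
\end{equation}
Then there is $C=C(N,p,q,s,m)$ such that every nonnegative solution in a domain $\Omega\subset\R^N$ satisfies
\begin{equation}\label{est}
|\nabla u(x)|\le C\bigl(1+u(x)\bigr)\bigl(1+\dist(x,\partial\Omega)^{-1}\bigr),\qquad x\in\Omega .
\end{equation}
Moreover, every nonnegative solution in $\R^N$ is bounded. Hence the Liouville property holds if and only if it holds among radial functions.
\end{enumerate}
\end{theorem}

\begin{remark}
Two questions remain open; neither arises under \eqref{mrange} or for $m\ge p-1$. First, the Liouville property is equivalent to its radial version by Theorems~\ref{T2}(ii) and~\ref{T4}, except possibly when $s_p\le s\le s_q$ and \eqref{H} fails. In that range we do not exclude unbounded solutions. Second, for $s_*<s\le s_q$ we do not determine in general whether a radial solution exists.
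\end{remark}

We now describe the method. Let $\omega(t)$ be the largest value of $|\nabla u|$ at the level $u=t$, limits at infinity included. The equation associates with $\omega$ a mean curvature $h(t)$, and we show that $h$ satisfies a Riccati inequality. For $m\ge q-1$ this leads quickly to a contradiction. For $m<q-1$ it allows us to slide radial solutions against $\omega$. The radial equation is then studied with a Pohozaev function whose coefficients depend on the gradient.

Several ingredients have a history. Gradient bounds in terms of $u$, proved by compactness of translates, go back to Modica \cite{Mo} and to Caffarelli, Garofalo and Seg\`ala \cite{CGS}. Gradient comparison with a one-dimensional model, including the device of raising its dimension slightly, comes from the eigenvalue estimates of \cite{K,BQ,V}; see \cite{EGM} for semilinear equations. The passage from Liouville theorems to local estimates follows Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

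Section~\ref{S2} establishes the Riccati inequality. Section~\ref{S3} contains the reduction to the radial equation, which is analysed in Section~\ref{S4}. In Section~\ref{S5} we prove \eqref{est} and complete the proofs of the theorems.

\section{Preliminary results}\label{S2}

In Sections~\ref{S2}--\ref{S4} we also allow $p=q$, since this case occurs as a blow-up limit. For $w>0$ we write
\[
n=N-1,\qquad\phi(w)=w^{p-1}+w^{q-1},\qquad\kappa(w)=\frac{w\phi'(w)}{\phi(w)} .
\]
The function $\kappa$ is nondecreasing, with $\kappa(0+)=q-1$ and $\kappa\le p-1$.

We use two regularity facts. Suppose that $-\Delta_pu-\varepsilon\Delta_qu=F$ in $B_2$, where $0\le\varepsilon\le1$ and $|u|,|F|\le K$. Then $\|u\|_{C^{1,\alpha}(B_1)}\le C$, with $\alpha$ and $C$ depending only on $N,p,q,K$ \cite[Theorem~1.7]{Lie}. Thus sequences of solutions which are locally bounded in $C^1$ are precompact in $C^1_{\rm loc}$. Also, a solution is smooth near any point where $\nabla u\ne0$ and the source $f$ is smooth. This follows from difference quotients and Schauder theory; see \cite[Section~2]{BBF}.

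Given a source $f(t,w)$, put $g=f/\phi$. For a positive function $\Psi(t)$, define
\[
h_\Psi(t)=g(t,\Psi(t))+\kappa(\Psi(t))\Psi'(t).
\]

\begin{lemma}\label{touch}
Let $v$ solve $-\Delta_pv-\Delta_qv=f(v,|\nabla v|)$ near $x_0$, and let $t_0=v(x_0)$. Let $\Psi>0$ be $C^2$ near $t_0$, and let $f$ be smooth near $(t_0,\Psi(t_0))$. If $|\nabla v|\le\Psi(v)$ near $x_0$, with equality at $x_0$, then
\[
\Psi\,h_\Psi'\ge\frac1n\,h_\Psi^2\qquad\text{at }t_0 .
\]
\end{lemma}

\begin{proof}
Put $w=|\nabla v|$, $\nu=\nabla v/w$, $P=I-\nu\otimes\nu$, $H=-\dv\nu$ and $\zeta=w-\Psi(v)$. At $x_0$ we have $\zeta=0$, $\nabla\zeta=0$ and $D^2\zeta\le0$. The equation $\dv(\phi(w)\nu)=-f$ gives
\[
H=g(v,w)+\kappa(w)\frac{\partial_\nu w}w=g(v,w)+\kappa(w)\Psi'(v)+\kappa(w)\frac{\partial_\nu\zeta}w .
\]
Hence, at $x_0$,
\[
H=h_\Psi,\qquad\partial_\nu H=\Psi h_\Psi'+\frac\kappa w\,D^2\zeta(\nu,\nu)\le\Psi h_\Psi' .
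\]
On the other hand, $\partial_\nu H=\tr\bigl((D\nu)^2\bigr)-\dv(\partial_\nu\nu)$. Since $\partial_\nu\nu=P\nabla w/w=P\nabla\zeta/w$, we have $\dv(\partial_\nu\nu)=\tr(PD^2\zeta)/w\le0$ at $x_0$. Finally, $\tr((D\nu)^2)=\tr(A^2)$ with $A=PD^2v\,P/w$. The matrix $A$ is symmetric, has rank at most $n$, and has trace $-H$. Therefore $\partial_\nu H\ge H^2/n$ at $x_0$.
\end{proof}

From now on $g(t,w)=t^sw^m/\phi(w)$. Let $u\ge0$ be a nonconstant solution of \eqref{main} such that
\begin{equation}\label{loglip}
|\nabla u|\le C(1+u)\quad\text{in }\R^N .
\end{equation}
Let $\ell=\inf u$ and $M=\sup u\le\infty$. Let $\mathcal K$ be the closure in $\R^2$ of $\{(u(x),|\nabla u(x)|):x\in\R^N\}$, and define
\[
\omega(t)=\max\{w:(t,w)\in\mathcal K\},\qquad t\in[\ell,M]\cap\R .
\]
This function is upper semicontinuous, and $\omega(t)\le C(1+t)$.

By \eqref{loglip}, translates $u(\cdot+x_j)$ with $u(x_j)$ bounded are locally bounded in $C^1$. Passing to a limit, we obtain for each $t$ a solution $v$ of \eqref{main} with
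\begin{equation}\label{attain}
\ell\le v\le M,\qquad|\nabla v|\le\omega(v),\qquad v(0)=t,\qquad|\nabla v(0)|=\omega(t).
\end{equation}
In particular $\omega(\ell)=0$, and $\omega(M)=0$ if $M<\infty$. By \eqref{attain} and Lemma~\ref{touch},
\begin{equation}\label{visc}
\Psi h_\Psi'\ge h_\Psi^2/n\quad\text{at every }t\in(\ell,M)\text{ where a positive }\Psi\in C^2\text{ touches }\omega\text{ from above.}
\end{equation}

\begin{proposition}\label{profile}
Let $u\ge0$ be a nonconstant solution of \eqref{main} satisfying \eqref{loglip}. Then $\omega$ is positive and locally Lipschitz in $(\ell,M)$. The function $h_\omega$ agrees almost everywhere with a positive nondecreasing function $h$, and
\begin{equation}\label{key}
\int_t^M\frac{d\tau}{\omega(\tau)}\le\frac n{h(t)},\qquad\ell<t<M .
\end{equation}
Moreover, $M<\infty$ and $m<q-1$.
\end{proposition}

\begin{proof}
Fix $t\in(\ell,M)$. Choose a ball $B_R(x_1)\subset\{u>t\}$ with a boundary point $x_0$ where $u(x_0)=t$. The function
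\[
t+\int_{|x-x_1|}^R\phi^{-1}(cr^{-n})\,dr
\]
is annihilated by $\Delta_p+\Delta_q$ in the annulus $R/2<|x-x_1|<R$. For small $c>0$ it lies below $u$ on the boundary of the annulus, and hence inside, by weak comparison. So $\nabla u(x_0)\ne0$. Near $x_0$, the function $u$ takes all values close to $t$, with gradient bounded away from zero. Thus $\omega$ has a positive lower bound on each compact subinterval of $(\ell,M)$.

Put $\Gamma(w)=\int_0^w\kappa$, $z=\Gamma(\omega)$ and $G(t,z)=g(t,\Gamma^{-1}(z))$. If $\vartheta\in C^2$ touches $z$ from above at $t\in(\ell,M)$, then \eqref{visc}, with $\Psi=\Gamma^{-1}(\vartheta)$, gives
\begin{equation}\label{visc2}
\vartheta''+G_t+G_z\vartheta'\ge\frac{(\vartheta'+G)^2}{n\omega}\qquad\text{at }t .
\end{equation}
On a compact subinterval, $G$, $G_t$, $G_z$ and $\omega$ are bounded. The square absorbs the term $G_z\vartheta'$, so $\vartheta''\ge-C$ with $C$ independent of $\vartheta$. It follows that $z+Ct^2/2$ is convex there. Indeed, suppose it exceeded its chord $L$ somewhere in $(t_1,t_2)$. For small $\varepsilon>0$, the upper semicontinuous function $z+Ct^2/2-L-\varepsilon(t-t_1)(t_2-t)$ would have an interior maximum. This would give a test function with $\vartheta''=-C-2\varepsilon$.

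Consequently $z$ and $\omega$ are locally Lipschitz, and $z''$ is a measure with nonnegative singular part. At almost every point $z$ has a second order Taylor expansion, and testing with quadratic polynomials shows that $z$ itself satisfies \eqref{visc2} there. Hence $h_\omega=z'+G(t,z)$ has a nondecreasing representative $h$, and
\[
h'\ge\frac{h^2}{n\omega}\qquad\text{a.e. in }(\ell,M).
\]
Since $z>0$ and $z(\ell+)=0$, we have $z'>0$ on a set of positive measure in every interval $(\ell,\ell+\varepsilon)$. As $G\ge0$ and $h$ is nondecreasing, $h>0$ everywhere. The function $1/h$ is therefore positive and nonincreasing, with $(1/h)'\le-1/(n\omega)$ a.e. Integration gives \eqref{key}.

Since $\omega(t)\le C(1+t)$, inequality \eqref{key} forces $M<\infty$. Suppose finally that $m\ge q-1$. Then $g$ is bounded on bounded sets, so $z'=h-G\ge-C$ on $(\ell,M)$. Since $z(M-)=0$, we get $(q-1)\omega(t)\le z(t)\le C(M-t)$. This contradicts \eqref{key}.
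\end{proof}

\section{The case $m<q-1$: reduction to the radial equation}\label{S3}

In this section and the next, $0\le m<q-1$. Define
\[
\chi(w)=w^{-m}\phi(w),\qquad\psi(w)=\int_0^w\tau^{-m}\phi'(\tau)\,d\tau,\qquad E(w)=\int_0^w\tau\psi'(\tau)\,d\tau .
\]
These functions increase from $0$ to $\infty$, and they satisfy $\chi\le\psi\le\beta_q\chi$ and $E'=\kappa\chi$. For $M>0$, $k\in[n,n+1]$ and $\rho,\varepsilon\ge0$, consider the problem
\begin{equation}\label{ode}
U'=-w,\qquad\psi(w)'=U_+^s-\frac kr\,\chi(w)\quad(r>\rho),\qquad U(\rho)=M,\quad w(\rho)=\varepsilon .
\end{equation}
Its solutions satisfy
\begin{equation}\label{odebounds}
\bigl(r^k\psi(w)\bigr)'\ge r^kU_+^s,\qquad\psi(w)\le\psi(\varepsilon)+M^s(r-\rho).
\end{equation}
In particular $w>0$ for $r>\rho$.

If $\rho,\varepsilon>0$, the solution is global by \eqref{odebounds}, and it is unique because $U$ can be taken as the independent variable. We shall use the following compactness property, which follows from \eqref{odebounds} and the Arzel\`a--Ascoli theorem. If $(k_j,\rho_j,\varepsilon_j)\to(k,\rho,0)$ with $\rho_j,\varepsilon_j>0$, then a subsequence of the solutions converges, locally uniformly in $(\rho,\infty)$, to a solution with data $(k,\rho,0)$.

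We call a solution of \eqref{ode} a \emph{radial profile} if $k=n$, $\varepsilon=0$, and $U>0$ on $[\rho,\infty)$. A radial profile satisfies
\begin{equation}\label{rad}
\bigl(r^n\phi(w)\bigr)'=r^nU^sw^m .
\end{equation}
If $\rho=0$ or $m>0$, then $U(\max\{|x|,\rho\})$ is a nonconstant positive solution of \eqref{main}.

\begin{proposition}\label{reduction}
If \eqref{main} has a nonconstant solution $u\ge0$ satisfying \eqref{loglip}, then there is a radial profile with $M=\sup u$.
\end{proposition}

\begin{proof}
Let $\ell,M,\omega,h$ be as in Proposition~\ref{profile}. Say that a solution of \eqref{ode} with $\rho,\varepsilon>0$ \emph{crosses} if $U$ has a zero. In that case $\Psi(U(r))=w(r)$ defines a positive function $\Psi\in C[0,M]\cap C^\infty(0,M)$. In the variable $t=U$, the system \eqref{ode} becomes
\begin{equation}\label{tform}
\frac{dr}{dt}=-\frac1\Psi,\qquad h_\Psi=\frac kr,\qquad\text{and so}\qquad\Psi h_\Psi'=\frac1k\,h_\Psi^2 .
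\end{equation}
The first two equations form a system which is continuous in $t\in[0,M]$ and locally Lipschitz in $(r,\Psi)\in(0,\infty)^2$. Among crossing solutions, $\Psi\in C[0,M]$ therefore depends continuously on $(\rho,\varepsilon)$.

\smallskip
\emph{Step 1: there is $R$ such that all solutions with $\rho=R$ cross.} Let $\rho=R\ge1$. By \eqref{odebounds},
\begin{equation}\label{almost}
\psi(w(r'))\ge3^{-N}\psi(w(r))\qquad\text{for }R\le r\le r'\le3R .
\end{equation}
Suppose that $U>0$ on $[R,3R]$. Then $w\le M/R$ at some point of $[2R,3R]$, so $\psi(w)\le3^N\psi(M/R)$ on $[R,2R]$. For large $R$ this implies $U\ge M/2$ on $[R,R+1]$. Then \eqref{odebounds} gives $\psi(w(R+1))\ge3^{-N}(M/2)^s$. The two bounds on $\psi(w)$ are incompatible for large $R$, independently of $k$ and $\varepsilon$. Fix such an $R$. As $U$ vanishes in $[R,3R]$, inequality \eqref{almost} also shows that $\min\Psi\to\infty$ when $\varepsilon\to\infty$.

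\smallskip
\emph{Step 2: sliding.} Suppose that there is no radial profile with this value of $M$. Then there are $k\in(n,n+1]$ and $\varepsilon_0>0$ such that all solutions with $(\rho,\varepsilon)\in(0,R]\times(0,\varepsilon_0]$ cross. Otherwise we could pass to the limit in positive solutions with $k_j\to n$, $\varepsilon_j\to0$ and $\rho_j\to\rho\in[0,R]$. The limit would be nonnegative and strictly decreasing, hence a radial profile.

Fix this $k$. All solutions with $(\rho,\varepsilon)$ in the connected set
\[
\Sigma=\bigl((0,R]\times(0,\varepsilon_0]\bigr)\cup\bigl(\{R\}\times(0,\infty)\bigr)
\]
cross, and $\min_{[\ell,M]}(\Psi-\omega)$ is a continuous function on $\Sigma$. It never vanishes. Indeed, contact at $\ell$ or $M$ is impossible because $\omega$ vanishes there. Contact in $(\ell,M)$ is impossible by \eqref{visc} and \eqref{tform}, because $k>n$ and $h_\Psi>0$. The minimum is positive for $\rho=R$ and large $\varepsilon$, so $\Psi>\omega$ on $[\ell,M]$ for all $(\rho,\varepsilon)\in\Sigma$.

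\smallskip
\emph{Step 3: contradiction near the level $M$.} Let $\rho,\varepsilon\to0$. We obtain a solution of \eqref{ode} with $\rho=\varepsilon=0$ whose function $\Psi$ satisfies $\Psi\ge\omega$ on some interval $(t_1,M)$, and $\Psi(M-)=0$. For $t=U(r)$ in this interval, \eqref{key} yields
\[
r=\int_t^M\frac{d\tau}\Psi\le\int_t^M\frac{d\tau}\omega\le\frac n{h(t)} .
\]
Thus $0<h(t)\le n/r<k/r=h_\Psi(t)$. Since $E'=\kappa\chi$ and $\chi(w)g(t,w)=t^s$,
\[
\frac d{dt}\bigl(E(\Psi)-E(\omega)\bigr)=\chi(\Psi)h_\Psi-\chi(\omega)h>0\qquad\text{a.e. in }(t_1,M).
\]
But $E(\Psi)-E(\omega)$ is nonnegative and locally Lipschitz, and it tends to $0$ as $t\uparrow M$. This is a contradiction.
\end{proof}

\section{The radial equation}\label{S4}

Along a solution of \eqref{ode}, the energy $E(w)+U^{s+1}/(s+1)$ decreases as long as $U>0$. Hence, if $\varepsilon=0$,
\begin{equation}\label{energy}
E(w)\le\frac{M^{s+1}}{s+1}\qquad\text{as long as }U>0 .
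\end{equation}
For a radial profile, \eqref{rad} and \eqref{energy} give $w\ge cr^{-n/(q-1)}$ for large $r$. Since $w$ is integrable, \emph{there is no radial profile if $q\ge N$}. In the rest of this section we assume $q<N$, and we put $a_0=(q-1)/(N-q)$.

We introduce two functions of $w>0$. The first is
\[
a(w)=\frac{\phi(w)^{1/n}}{nw}\int_0^w\frac{\kappa(\tau)}{\phi(\tau)^{1/n}}\,d\tau
=\frac1n\int_0^1\kappa(\sigma w)\Bigl(\frac{\phi(w)}{\phi(\sigma w)}\Bigr)^{1/n}d\sigma .
\]
Since $\kappa\ge q-1$ and $\phi(w)/\phi(\sigma w)\ge\sigma^{1-q}$, it satisfies
\begin{equation}\label{aeq}
wa'=\frac{\kappa(1+a)}n-a,\qquad a\ge a_0,\qquad a(0+)=a_0 .
\end{equation}
Moreover, $a>a_0$ if $p>q$. The second is a solution $\beta$ on $(0,\infty)$ of
\begin{equation}\label{beq}
w\beta'=(\beta+n)\Bigl(\frac\kappa\beta-\kappa+m\Bigr),\qquad\frac\kappa{\kappa-m}\le\beta\le\beta_q .
\end{equation}
To construct it, note that the constant $\beta_q$ is a supersolution of this equation and that the nonincreasing function $\kappa/(\kappa-m)$ is a subsolution. The solution with $\beta(1/j)=\beta_q$ stays between them for $w\ge1/j$, and we let $j\to\infty$ along a subsequence. In particular, $\beta_p\le\beta\le\beta_q$ and $\beta(0+)=\beta_q$.

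Now set
\begin{equation}\label{Sdef}
b=\frac1{\beta+n},\qquad S(w)=2a+\frac{(1+a)\beta}n+\frac{na}\beta .
\end{equation}
The expression for $S$ is increasing in $a$. With $a_0$ in place of $a$, it equals
\begin{equation}\label{eform}
\frac1{N-q}\Bigl(2(q-1)+\beta+\frac{n(q-1)}\beta\Bigr)=d+\frac{(q-1)(1+d)^2}{(N-q)d},\qquad d=\frac{q-1}\beta\ge q-1-m .
\end{equation}
Therefore
\begin{equation}\label{Sfacts}
S(0+)=s_q,\qquad S>s_*\ \text{ if }p>q,\qquad S\equiv s_p\ \text{ if }p=q .
\end{equation}

\begin{proposition}\label{radial}
\begin{enumerate}
\item[(i)] If $S(w)>s$ for all $w>0$, there is no radial profile.
\item[(ii)] If $S(w)\le s$ for all small $w>0$, there is a radial profile with $\rho=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a solution of \eqref{ode} with $k=n$ and $\varepsilon=0$, on the interval where $U>0$. A dot denotes $r\,d/dr$, and $a,b,\beta,\kappa,S$ are evaluated at $w(r)$. Put
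\[
X=\frac{rw}U,\qquad Y=\frac{rU^s}{\chi(w)},\qquad Z=aX+bY-1 .
\]
By \eqref{rad}, $Y=\bigl(\log(r^n\phi(w))\bigr)^{\textstyle\cdot}$. Hence
\[
\frac{\dot w}w=\frac{Y-n}\kappa,\qquad\frac{\dot X}X=1+X+\frac{Y-n}\kappa,\qquad\frac{\dot Y}Y=1-sX+(m-\kappa)\frac{Y-n}\kappa .
\]
Equations \eqref{aeq} and \eqref{beq} say that $a+wa'=\kappa(1+a)/n$ and $wb'/b=\kappa-m-\kappa/\beta$. It follows that
\begin{equation}\label{aX}
(aX)^{\textstyle\cdot}=X\Bigl(aX-1+\frac{1+a}nY\Bigr),\qquad(bY)^{\textstyle\cdot}=Y\Bigl(\frac{1-bY}\beta-sbX\Bigr).
\end{equation}
Substituting $aX-1=Z-bY$ and $1-bY=aX-Z$, and adding, we find
\[
\dot Z=\Bigl(X-\frac Y\beta\Bigr)Z+bXY(S-s).
\]
Fix $r_1>\rho$ with $U(r_1)>0$, and let $W(r)=U(r)\exp\int_{r_1}^r\frac Y\beta\,\frac{d\tau}\tau$. We obtain the Pohozaev identity
\begin{equation}\label{poho}
(WZ)^{\textstyle\cdot}=bWXY(S-s).
\end{equation}
As $r\downarrow\rho$ we have $r^n\phi(w)\to0$. Thus $\int_\rho^{r_1}Y\,d\tau/\tau=\infty$, and $W\to0$.

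\smallskip
(i) Suppose that $U$ is a radial profile. Since $Z\ge-1$, we have $\liminf_{r\downarrow\rho}WZ\ge0$. By \eqref{poho}, $WZ$ is strictly increasing, so
\begin{equation}\label{WZ}
WZ\ge c>0\qquad\text{for }r\ge r_1 .
\end{equation}
By \eqref{energy}, $a$ is bounded along the profile. Also $aX\le1$. Otherwise the inequality $(aX)^{\textstyle\cdot}\ge a^{-1}(aX)(aX-1)$, which follows from \eqref{aX}, would make $aX$ blow up at a finite radius. Since $b<1/n$, \eqref{aX} also gives
\[
\bigl(\log(aX)\bigr)^{\textstyle\cdot}=\frac Za+\frac1a\Bigl(\frac{1+a}n-b\Bigr)Y\ge\frac Za+\frac Yn .
\]
Thus both $Z$ and $Y$ are integrable on $(r_1,\infty)$ with respect to $dr/r$. The integrability of $Y$ shows that $W$ is bounded. Then \eqref{WZ} bounds $Z$ away from zero, which contradicts its integrability.

\smallskip
(ii) Take a solution with $\rho=0$. By \eqref{energy}, if $M$ is small then $S(w)\le s$ as long as $U>0$. By \eqref{odebounds}, $\psi(w)\ge rU^s/N$, so $Y\le N\beta_q$. Also $X\to0$ as $r\to0$. Hence $WZ\to0$ as $r\to0$, and \eqref{poho} gives $Z\le0$. Therefore $-rU'/U=X\le1/a_0$, and $U$ cannot vanish at a finite radius.
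\end{proof}

\begin{lemma}\label{near}
Let $p>q$. If $m$ is sufficiently close to $q-1$, then $S(w)<s_q$ for all small $w>0$.
\end{lemma}

\begin{proof}
Let $\delta=p-q$, so that $\kappa=q-1+(\delta+o(1))w^\delta$ as $w\to0$. By \eqref{aeq} and \eqref{beq}, each of $a-a_0$ and $\beta-\beta_q$ is a bounded solution, near $w=0$, of an equation
\[
w\eta'=-(\lambda+o(1))\eta+(c+o(1))w^\delta,\qquad\lambda>0 .
\]
Variation of constants gives $\eta=\bigl(c/(\lambda+\delta)+o(1)\bigr)w^\delta$. For $a-a_0$ we have $\lambda=(N-q)/n$ and $c=\delta(1+a_0)/n$. For $\beta-\beta_q$ we have $\lambda=(q-1)(\beta_q+n)/\beta_q^2$ and $c=-\delta(\beta_q+n)(1-1/\beta_q)$. Denote the two values of $c/(\lambda+\delta)$ by $\hat a$ and $\hat\beta$. Then $S=s_q+(\hat S+o(1))w^\delta$, where
\[
\hat S=\hat a\Bigl(2+\frac{\beta_q}n+\frac n{\beta_q}\Bigr)+\hat\beta\Bigl(\frac{1+a_0}n-\frac{na_0}{\beta_q^2}\Bigr).
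\]
The number $\hat a$ does not depend on $m$, and $\hat a<(1+a_0)/n$. As $m\uparrow q-1$, we have $\beta_q\to\infty$ and $\hat\beta/\beta_q\to-1$. Hence $n\hat S/\beta_q\to\hat a-(1+a_0)<0$.
\end{proof}

\section{Gradient estimates and proofs of Theorems~\ref{T1}--\ref{T4}}\label{S5}

We return to $p>q$. It remains to verify \eqref{loglip}. The next lemma deals with the blow-up limits. Its case (b) is known \cite{SZ,WYZ1,Lu2}, and (c) is a classical oscillation argument; we give the short proofs. We say that a function \emph{satisfies the maximum principle} if its maximum over every closed ball in its domain is attained on the boundary.

\begin{lemma}\label{limit}
Let $V\ge0$ solve $-\Delta_pV=\lambda V^s|\nabla V|^m$ in $\R^N$, with $\lambda\ge0$ and $|\nabla V|\le C(1+V)$. Then $V$ is constant in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda=0$;
\item[(b)] $s<s_p$;
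\item[(c)] $p>N-1$ and $V$ satisfies the maximum principle.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) is the Liouville theorem for nonnegative $p$-harmonic functions.

In case (b) we may assume $\lambda>0$. If $2\lambda\mu^{s+1}=1$, then $V(\mu x)/\mu$ solves \eqref{main} with $q=p$. If it were nonconstant, Propositions~\ref{profile} and~\ref{reduction} would give $m<p-1$ and a radial profile. We saw that this is impossible for $p\ge N$. For $p<N$ it contradicts Proposition~\ref{radial}(i), because $S\equiv s_p>s$.

In case (c), let $V_\varepsilon=V-\inf V+\varepsilon$ with $\varepsilon>0$. Testing $-\Delta_pV_\varepsilon\ge0$ with $\eta^pV_\varepsilon^{1-p}$, where $\eta$ is a cutoff function, gives $\int_{B_{2R}}|\nabla\log V_\varepsilon|^p\le CR^{N-p}$. So there is $r\in(R,2R)$ with $\int_{\partial B_r}|\nabla\log V_\varepsilon|^p\le CR^{N-1-p}$. By Morrey's inequality on the sphere, the oscillation of $\log V_\varepsilon$ on $\partial B_r$ is at most $C(N,p)$. The maximum principle, and the minimum principle for supersolutions, now give $\sup_{B_R}V_\varepsilon\le C\inf_{B_R}V_\varepsilon$. Let $R\to\infty$ and then $\varepsilon\to0$.
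\end{proof}

\begin{lemma}\label{mp}
If $m\ge q-1$, every nonnegative solution of $-\Delta_pu-\Delta_qu=u^s|\nabla u|^m$ in a domain satisfies the maximum principle.
\end{lemma}

\begin{proof}
On a given closed ball, $g(u,|\nabla u|)\le K$ for some $K$. Fix $\mu>K/(q-1)$ and $\varepsilon>0$. Suppose that $u+\varepsilon e^{\mu x_1}$ has an interior maximum. At that point $\nabla u=-we_1$ with $w=\varepsilon\mu e^{\mu x_1}>0$. So $u$ is positive and smooth nearby, and $D^2u\le-\mu w\,e_1\otimes e_1$. The equation gives
\[
Kw\ge wg(u,w)=-\kappa(w)u_{11}-\sum_{i\ge2}u_{ii}\ge(q-1)\mu w,
\]
a contradiction. Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{apriori}
Under \eqref{H}, estimate \eqref{est} holds. For arbitrary $s,m\ge0$, every bounded nonnegative solution of \eqref{main} satisfies \eqref{loglip}.
\end{proposition}

\begin{proof}
If $m\ge p-1$, then \eqref{H} holds. So in the second assertion we may assume $m<p-1$.

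Suppose that one of the assertions fails. Then there are solutions $u_j\ge0$, defined near closed balls $\overline B_{R_j}(y_j)$ with $R_j\le1$, such that
\[
R_jQ_j(y_j)\to\infty,\qquad Q_j:=\frac{|\nabla u_j|}{1+u_j}.
\]
For the second assertion, the $u_j$ are uniformly bounded. Let $x_j$ maximize $(R_j-|x-y_j|)Q_j(x)$ over the ball. Put $K_j=Q_j(x_j)$ and $\delta_j=(R_j-|x_j-y_j|)/2$. Then $K_j\delta_j\to\infty$, $K_j\to\infty$, and $Q_j\le2K_j$ in $B_{\delta_j}(x_j)$.

Let $t_j=u_j(x_j)$ and $A_j=|\nabla u_j(x_j)|=K_j(1+t_j)$, so that $A_j\to\infty$. Let $\sigma_j$ be the largest number in $(0,1/K_j]$ for which
\[
\lambda_j:=\sigma_j(t_j+A_j\sigma_j)^sA_j^{m-p+1}\le1 .
\]
For $|y|<K_j\delta_j$, define
\[
v_j(y)=\frac{u_j(x_j+\sigma_jy)-t_j}{A_j\sigma_j},\qquad\theta_j=\frac{t_j}{t_j+A_j\sigma_j}.
\]
Then $v_j(0)=0$, $|\nabla v_j(0)|=1$, $\theta_j+(1-\theta_j)v_j\ge0$, and
\[
|\nabla v_j|\le2(1+K_j\sigma_jv_j),\qquad
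-\Delta_pv_j-A_j^{q-p}\Delta_qv_j=\lambda_j\bigl(\theta_j+(1-\theta_j)v_j\bigr)^s|\nabla v_j|^m .
\]
Since $K_j\sigma_j\le1$, the $v_j$ are locally bounded in $C^1$. Along a subsequence, $\lambda_j\to\lambda$, $\theta_j\to\theta$, and $v_j\to v$ in $C^1_{\rm loc}(\R^N)$. The limit satisfies
\[
-\Delta_pv=\lambda\bigl(\theta+(1-\theta)v\bigr)^s|\nabla v|^m,\qquad|\nabla v(0)|=1 .
\]

\emph{Case 1: $\theta=1$.} Here $K_j\sigma_j\le A_j\sigma_j/t_j\to0$. By the choice of $\sigma_j$, it follows that $\lambda_j=1$ for large $j$. Thus $-\Delta_pv=|\nabla v|^m$ and $L:=\sup|\nabla v|\in[1,2]$. Passing to a limit of functions $v(\cdot+z_i)-v(z_i)$, we may assume that this supremum is attained. Apply Lemma~\ref{touch} with $q=p$, $f=2w^m$ and $\Psi\equiv L$. Then $h_\Psi$ is a positive constant, and we get $0\ge h_\Psi^2/n>0$, a contradiction.

\emph{Case 2: $\theta<1$.} The function $V=v+\theta/(1-\theta)\ge0$ is nonconstant and satisfies $|\nabla V|\le C(1+V)$. It solves $-\Delta_pV=\lambda(1-\theta)^sV^s|\nabla V|^m$. If $s<s_p$, this contradicts Lemma~\ref{limit}(b). If $m\ge q-1$ and $p>N-1$, it contradicts Lemma~\ref{limit}(c), since the maximum principle of Lemma~\ref{mp} passes to locally uniform limits. Finally, if the $u_j$ are uniformly bounded and $m<p-1$, then
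\[
\lambda_j\le K_j^{-1}(1+2t_j)^sA_j^{m-p+1}\to0,
\]
and we contradict Lemma~\ref{limit}(a).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T3}]
In each of the stated cases, \eqref{loglip} holds by Proposition~\ref{apriori}. By Proposition~\ref{profile}, a nonconstant solution would force $m<q-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T2}]
(i) We first check that $s<s_p$. This is clear if $p\ge N$. If $p<N$, then
\[
s_p=\frac1{N-p}\Bigl(2(p-1)+\beta_p+\frac{n(p-1)}{\beta_p}\Bigr)>s_*\ge s .
\]
By Propositions~\ref{apriori} and~\ref{reduction}, a nonconstant nonnegative solution would therefore produce a radial profile. There is none if $q\ge N$. If $q<N$, there is none by \eqref{Sfacts} and Proposition~\ref{radial}(i).

Parts (ii) and (iii) follow from Proposition~\ref{radial}(ii), using $S(0+)=s_q$ and Lemma~\ref{near}, respectively.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
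By Theorem~\ref{T2}, it suffices to show that $s_*=s_q$ when $q<N$. By \eqref{eform}, this holds if the minimum in \eqref{sstar} is attained at $\beta=\beta_q$. If $m=0$, then $\beta_p=\beta_q=1$. Otherwise, \eqref{mrange} says that $\beta_q^2\le n(q-1)$, so $\beta+n(q-1)/\beta$ is decreasing on $(0,\beta_q]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T4}]
(i) A nonnegative radial solution is nonincreasing in $|x|$ by the minimum principle, so it is bounded. Conversely, let $u\ge0$ be a nonconstant bounded solution. By Propositions~\ref{apriori}, \ref{profile} and~\ref{reduction}, we have $m<q-1$ and there is a radial profile. If $m>0$, this profile defines a radial solution. If $m=0$, then $s>s_q$ by Theorem~\ref{T1}, and Theorem~\ref{T2}(ii) provides one.

(ii) Estimate \eqref{est} was proved in Proposition~\ref{apriori}. For $\Omega=\R^N$ it gives \eqref{loglip}, so $u$ is bounded by Proposition~\ref{profile}. The last assertion now follows from (i).
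\end{proof}

\end{document}
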